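\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Bn}{\mathcal{B}_n}
\newcommand{\Pint}{\mathring{P}}

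\begin{document}

\title[Descent algebras and tensor products]{The descent algebra\\ and\\ tensor products of modules over Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hecke algebra of a finite Coxeter group $W$ has no natural coproduct. We determine how much of the tensor product of representations survives nevertheless. Tensoring with a representation $V$ of $W$ deforms, for all values of the parameter $q$, to an exact functor that preserves projective modules if and only if $V$ is a sum of Solomon's descent representations. At $q=0$ the deformed functors multiply projective modules by the rule of the descent algebra. This gives a meaning in representation theory to the internal product of non-commutative symmetric functions, which we show cannot come from an exact tensor product on all modules.

The functors also exist for affine Hecke algebras, quiver Hecke algebras and Hecke--Clifford algebras. We deduce that descent classes act with non-negative coefficients on the dual canonical basis of every symmetric Kac--Moody algebra, and that Kronecker multiplication by a ribbon is positive on the Lascoux--Leclerc--Thibon basis. Conversely, sums of descent classes are the only elements of $\Z W$ that preserve the characters of the graded Hecke algebra. The descents-to-peaks transform and the peak algebra are recovered in these terms.
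\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

A descent of an element $w$ of a finite Coxeter group $W$ is a simple reflection $s$ such that $ws$ is shorter than $w$. Let $Y_J$ be the sum of the elements with descent set $J$. Solomon proved that these sums span a ring, the descent algebra, which maps to the character ring of $W$~\cite{Sol76}. The image of $Y_J$ is the character of a {\em descent representation} $D_J$~\cite{Sol68}. The product of the descent algebra is thus a non-commutative lift of the tensor product. Aguiar, Bergeron and Nyman showed that permutations may also be grouped by their peaks, and that the resulting peak algebra is the image of the descent algebra of type B~\cite{ABN}.

In type A these objects carry an external structure as well as the internal product just described. The external structure is well understood in terms of modules. It records induction and restriction for $0$-Hecke algebras in the case of descents~\cite{KT}, and for their Clifford extensions in the case of interior peaks~\cite{BHT,Li}. We know of no such account of the internal product. The difficulty is that Hecke algebras are not Hopf algebras in any natural way, a fact that also stands in the way of quantum approaches to the Kronecker problem~\cite{BMS}. The $0$-Hecke algebra is a monoid algebra, but the tensor product that comes from the monoid leads to a different operation~\cite{NT}.

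We show that, although two modules over a Hecke algebra cannot be tensored, every module can be tensored with a descent representation. Over the whole line of parameters nothing more is possible. One family of functors gives the tensor product with $D_J$ at $q=1$ and the product with $Y_J$ in the descent algebra at $q=0$.

The paper is organized as follows.

In Section~\ref{S:prelim} we recall the descent algebra and isolate a class of algebras $H$, said to be of Hecke type. It contains the finite, affine, graded and quiver Hecke algebras and the Hecke--Clifford algebras.

In Section~\ref{S:bimodules} we attach to each descent class an $H$-bimodule $\cY_J$. It is free on each side, of rank equal to the size of the class (Theorem~\ref{T:bimodules}). There is no hypothesis on the base ring or on the parameters. The same construction yields a substitute for the missing coproduct, a morphism of algebras
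\[H\to\cA\otimes H\,,\]
where $\cA$ is the Hecke group algebra of Hivert and Thi\'ery (Corollary~\ref{C:coproduct}).

Section~\ref{S:deform} deals with finite Hecke algebras. Theorem~\ref{T:zero} states that at $q=0$ the functor $\cY_J\otimes_H(-)$ acts on classes of projective modules as right multiplication by $Y_J$. Proposition~\ref{P:notensor} shows that this action does not come from an exact tensor product on all modules. Theorem~\ref{T:deform} is the classification of the tensor functors that deform. Among irreducible representations of the symmetric group, only the hooks qualify. At roots of unity we obtain a positivity property of canonical bases under Kronecker products (Corollary~\ref{C:roots}).

In Section~\ref{S:characters} we show that $\cY_J$ multiplies formal characters by $Y_J$. It follows that descent classes act positively on dual canonical bases (Theorem~\ref{T:canonical}). A converse holds, and it characterizes both the descent algebra and its basis of descent classes (Theorem~\ref{T:converse}).

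In Section~\ref{S:peaks} we return to peaks.

Two extreme cases of the construction are known. The bimodule of the full descent set gives Alvis--Curtis--Aubert duality, and the values of the functors on the trivial module are the generalized Steinberg modules. See Remarks~\ref{R:otherwork} for these and other connections.

Our results have two limitations. The positivity statements come from exactness, and we do not obtain rules that count the coefficients. In particular we give no subtraction-free rule for Kronecker coefficients in which one shape is an arbitrary ribbon; such rules are known for hooks~\cite{Bla} and for partitions with two rows~\cite{LP}. Also, the functors obey Solomon's relations on projective modules and on characters, but not as isomorphisms of bimodules (Remark~\ref{R:relations}).

\section{Descent algebras and algebras of Hecke type}\label{S:prelim}

Let $(W,S)$ be a finite Coxeter system with length function $\ell$. We refer to~\cite{GP} for standard facts. For $w\in W$ and $J\subseteq S$, put
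\[\Des(w)=\{s\in S\mid \ell(ws)<\ell(w)\}\,,\qquad
Y_J=\sum_{\Des(w)=J}w\,,\qquad X_J=\sum_{I\subseteq J}Y_I\,.\]
Let $\#Y_J$ be the number of terms of $Y_J$, which is positive. Let $\Sol(W)$ be the $\Z$-span of the elements $Y_J$.

The subgroup generated by $I\subseteq S$ is denoted by $W_I$. The set $W^I$ of elements with no descent in $I$ consists of the shortest representatives of the cosets $wW_I$. Solomon's theorem~\cite{Sol76} states that $\Sol(W)$ is a subring of $\Z W$, with
\begin{equation}\label{E:solomon}
X_{S\setminus M}\cdot X_{S\setminus L}=\sum_d X_{S\setminus(L\cap dMd^{-1})}\,.
\end{equation}
Here $d$ runs over the shortest representatives of the double cosets $W_LdW_M$.

Let $k$ be a commutative ring and $R$ a $k$-algebra on which $W$ acts by automorphisms $r\mapsto{}^wr$.

\begin{defi}\label{D:hecketype}
An {\em algebra of Hecke type} over $R$ is a $k$-algebra $H\supseteq R$ with elements $\tau_s$, $s\in S$, satisfying the following conditions.
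\begin{enumerate}
\item[(a)] $\tau_sr-{}^sr\,\tau_s\in R$ for all $r\in R$, and $\tau_s^2\in R+\tau_sR$.
\item[(b)] If $s\neq t$ and $st$ has order $m$, the two alternating products of $m$ factors $\tau_s,\tau_t$ differ by a sum of products of elements of $R$ and fewer than $m$ such factors.
\item[(c)] Choose a reduced word for each $w\in W$, and let $\tau_w$ be the corresponding product. Then $\{\tau_w\}_{w\in W}$ is a basis of $H$ as a right $R$-module.
\end{enumerate}
\end{defi}

\begin{exas}\label{X:examples}
In each of the following cases, (c) is the usual basis theorem.
\begin{enumerate}
\item The Hecke algebra $H_q$ with parameter $q\in k$ has generators $T_s$ subject to the braid relations and $(T_s-q)(T_s+1)=0$. Here $R=k$. Unequal parameters are also allowed.
\item Affine and graded Hecke algebras~\cite{Lus,RS}, where $R$ is the algebra of Laurent polynomials or polynomials in the Bernstein presentation.
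\item Quiver Hecke algebras~\cite{KL,Rou}, where $W$ is the symmetric group $\Sn$ and $R$ is generated by the idempotents and the dots.
\item Hecke--Clifford algebras, where $W=\Sn$ and $R$ is a Clifford algebra (Section~\ref{S:theta}).
\end{enumerate}
\end{exas}

Let $H$ be of Hecke type. Let $F_d$ be the span of the products of elements of $R$ and at most $d$ factors $\tau_s$, with $F_{-1}=0$. For $I\subseteq S$, let $H_I$ be the subalgebra generated by $R$ and the $\tau_s$ with $s\in I$.

\begin{lemm}\label{L:basic}
\hfill
\begin{enumerate}
\item[(a)] Modulo $F_{\ell(w)-1}$, the product along any reduced word for $w$ equals $\tau_w$, and $\tau_wr$ equals ${}^wr\,\tau_w$.
\item[(b)] $F_d=\bigoplus_{\ell(w)\leq d}\tau_wR=\bigoplus_{\ell(w)\leq d}R\,\tau_w$.
\item[(c)] $\{\tau_x\}_{x\in W^I}$ is a basis of $H$ as a right $H_I$-module.
\item[(d)] The opposite of $H$ is of Hecke type over the opposite of $R$.
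\end{enumerate}
\end{lemm}
\begin{proof}
Consider a product with $d$ factors $\tau_s$, modulo $F_{d-1}$. We may move the elements of $R$ to either end, twisting them on the way, and we may apply braid moves. By Tits' solution of the word problem, braid moves connect any two reduced words for the same element, and they transform a non-reduced word into one with two equal adjacent letters. In the latter case the product lies in $F_{d-1}$. This proves (a) and shows that both sums in (b) equal $F_d$. The first sum is direct by definition. Comparing terms of maximal length shows that the second is direct too.

The same argument, using only letters from $I$, gives $H_I=\bigoplus_{v\in W_I}\tau_vR$. For $x\in W^I$ and $v\in W_I$, the product $\tau_x\tau_v$ equals $\tau_{xv}$ plus shorter terms. These products therefore form a basis over $R$, which proves (c). Finally, (d) follows from (a) and (b).
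\end{proof}

\section{Descent bimodules}\label{S:bimodules}

Throughout this section $H$ is an algebra of Hecke type over $R$.

\subsection{A basis adapted to descents}

Consider the $H$-bimodule $B=H\otimes_RH$. It is a free right $H$-module with basis $\{\tau_w\otimes1\}$. Put
\[B_d=\bigoplus_{\ell(w)\leq d}\tau_w\otimes H
\qquad\text{and}\qquad
K_I=\ker\bigl(B\to H\otimes_{H_I}H\bigr)\,.\]
Each $K_I$ is a subbimodule. We write $K_s$ for $K_{\{s\}}$, so that $K_s\subseteq K_I$ when $s\in I$. An element of $B$ is said to {\em lead with $w$} if it belongs to $\tau_w\otimes1+B_{\ell(w)-1}$. Any choice of one element leading with each $w$ of length at most $d$ is a basis of the right module $B_d$.

\begin{lemm}\label{L:leading}
Fix $I\subseteq S$ and $d\geq0$. For each $w\notin W^I$ of length at most $d$, let $f_w$ be an element of $K_I$ that leads with $w$. Then the $f_w$ form a basis of the right module $K_I\cap B_d$.
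\end{lemm}
\begin{proof}
The $f_w$, together with the $\tau_x\otimes1$ for $x\in W^I$ of length at most $d$, form a basis of $B_d$. In $H\otimes_{H_I}H$ the former elements vanish, and the latter remain independent by Lemma~\ref{L:basic}(c).
\end{proof}

The key point is that one basis serves for all subsets $I$ at once.

\begin{prop}\label{P:basis}
There are elements $e_w\in B$, for $w\in W$, such that $e_w$ leads with $w$ and belongs to $K_s$ for every $s\in\Des(w)$. Any such family is a basis of the right module $B$, and
\begin{equation}\label{E:KI}
K_I=\bigoplus_{\Des(w)\cap I\neq\emptyset}e_wH\qquad\text{for all }I\subseteq S\,.
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{L:leading}, only existence needs proof. Take $e_1=1\otimes1$. Let $w$ have length $d>0$, and suppose that $e_v$ has been constructed for all shorter $v$. For $s\in\Des(w)$, the element
\[f_s=\tau_{ws}\tau_s\otimes1-\tau_{ws}\otimes\tau_s\]
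belongs to $K_s$ and leads with $w$. Write
\[f_s=\tau_w\otimes1+\sum_{\ell(v)<d}e_v\,a_{v,s}\,,\qquad a_{v,s}\in H\,.\]

If $s,t\in\Des(w)$, then $f_s-f_t$ belongs to $K_{\{s,t\}}\cap B_{d-1}$. By Lemma~\ref{L:leading}, it involves only those $e_v$ for which $s$ or $t$ is a descent of $v$. Hence, for fixed $v$, the coefficient $a_{v,s}$ is the same for all $s\in\Des(w)\setminus\Des(v)$. Let $a_v$ be this common value, or $0$ if there is no such $s$, and define
\[e_w=\tau_w\otimes1+\sum_{\ell(v)<d}e_v\,a_v\,.\]
For $s\in\Des(w)$, the difference $e_w-f_s$ involves only elements $e_v$ with $s\in\Des(v)$. These belong to $K_s$, and therefore so does $e_w$.
\end{proof}

\subsection{The bimodules}

\begin{defi}\label{D:bimodules}
For $J\subseteq S$, let $K^J=\bigcap_{s\in J}K_s$, with $K^\emptyset=B$. The {\em descent bimodule} of $J$ is
\[\cY_J=K^J\Big/\sum_{t\notin J}K^{J\cup\{t\}}\,.\]
We also put $\cX_J=H\otimes_{H_{S\setminus J}}H$. For a left $H$-module $M$ we write $\cY_J(M)=\cY_J\otimes_HM$ and $\cX_J(M)=\cX_J\otimes_HM$.
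\end{defi}

No choice of basis enters this definition. The functor $\cX_J$ is restriction to $H_{S\setminus J}$ followed by induction to $H$.

\begin{thm}\label{T:bimodules}
Let $H$ be an algebra of Hecke type and $J\subseteq S$.
\begin{enumerate}
\item[(a)] $\cY_J$ is free of rank $\#Y_J$ both as a right and as a left $H$-module. In particular, the functor $\cY_J$ is exact and preserves projective modules.
\item[(b)] $\cX_J$ has a filtration by subbimodules whose quotients are the $\cY_I$ for $I\subseteq J$, each occurring once. Accordingly, $\cX_J(M)$ has a filtration with quotients $\cY_I(M)$ for every module $M$.
\item[(c)] The natural projections, with the usual signs, give an exact sequence of bimodules
\[0\to\cY_J\to\cX_J\to\bigoplus_{s\in J}\cX_{J\setminus\{s\}}\to\cdots\to\cX_\emptyset=H\to0\,.\]
\item[(d)] The construction of $\cY_J$ commutes with every change of base ring $k\to k'$.
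\end{enumerate}
\end{thm}
\begin{proof}
By~\eqref{E:KI}, the right module $K^J$ has a basis consisting of the $e_w$ with $\Des(w)\supseteq J$. Thus $\cY_J$ is free on the classes of the $e_w$ with $\Des(w)=J$. Passing to the opposite algebra exchanges the two sides of $B$ and leaves each $K_s$ unchanged. So Lemma~\ref{L:basic}(d) gives freeness on the left, with the same rank. This proves (a).

Let $\mathcal U$ be a family of subsets of $S$ that is closed under taking supersets. Then
\[B_{\mathcal U}=\bigoplus_{\Des(w)\in\mathcal U}e_wH=\sum_{I\in\mathcal U}K^I\]
is a subbimodule. If $I$ is maximal among the sets not in $\mathcal U$, then
\[B_{\mathcal U\cup\{I\}}/B_{\mathcal U}\cong K^I/(K^I\cap B_{\mathcal U})=\cY_I\,.\]
By~\eqref{E:KI}, we have $\cX_J=B/B_{\mathcal U}$ for the family of sets not contained in $J$. Adjoining the subsets of $J$ one at a time, largest first, gives the filtration in (b). It splits as a filtration of right modules, so it is preserved by tensoring with $M$.

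The right module $\cX_I$ is free on the $e_w$ with $\Des(w)\subseteq I$. Hence the complex $\cX_J\to\cdots\to\cX_\emptyset$ is a direct sum over $w$. The summand of $w$ has one copy of $H$ for each $I$ with $\Des(w)\subseteq I\subseteq J$. If $\Des(w)$ is a proper subset of $J$, this is the augmented chain complex of a simplex, which is exact. The summands with $\Des(w)=J$ form the image of $\cY_J$ in $\cX_J$. This proves (c).

Finally, $k'\otimes_kH$ is of Hecke type over $k'\otimes_kR$, and the images of the $e_w$ satisfy the conditions of Proposition~\ref{P:basis}. This gives (d).
\end{proof}

The functors can be described directly on modules. Let $K^J(M)$ be the intersection, over $s\in J$, of the kernels of the maps $H\otimes_RM\to H\otimes_{H_{\{s\}}}M$. By~\eqref{E:KI}, it is the sum of the spaces $e_w\otimes M$ with $\Des(w)\supseteq J$. Therefore
\begin{equation}\label{E:onmodules}
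\cY_J(M)=K^J(M)\Big/\sum_{t\notin J}K^{J\cup\{t\}}(M)\,.
\end{equation}

\subsection{A one-sided coproduct}

Let $\cA$ be the algebra of matrices over $k$, with rows and columns indexed by $W$, whose $(v,w)$ entry vanishes unless $\Des(v)\supseteq\Des(w)$. Over $\C$ this is the Hecke group algebra, as described by Hivert and Thi\'ery~\cite{HT}. The diagonal block of the descent class of $J$ defines an $\cA$-module $L_J$ of rank $\#Y_J$.

\begin{coro}\label{C:coproduct}
There is a morphism of algebras $\Delta:H\to\cA\otimes_kH$. Thus $N\otimes_kM$ is an $H$-module for every $\cA$-module $N$ and every $H$-module $M$. Moreover, $L_J\otimes_kM\cong\cY_J(M)$.
\end{coro}
\begin{proof}
Write $he_w=\sum_ve_vh_{vw}$ and let $\Delta(h)$ be the matrix $(h_{vw})$. This is a morphism of algebras. Since $he_w\in K^{\Des(w)}$, the entry $h_{vw}$ vanishes unless $\Des(v)\supseteq\Des(w)$. The diagonal blocks give the left actions on the bimodules $\cY_J$.
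\end{proof}

For instance, for the Hecke algebra of rank one we may take $e_s=T_s\otimes1-1\otimes T_s$, and then
\[\Delta(T_s)=\begin{pmatrix}T_s&0\\1&q-1-T_s\end{pmatrix}.\]

\begin{rems}\label{R:otherwork}
\hfill
\begin{enumerate}
\item For $J=S$, the complex in Theorem~\ref{T:bimodules}(c) is the one that defines duality in the work of Deligne and Lusztig~\cite{DL}, Kato~\cite{Kat} and Aubert~\cite{Aub}. For finite Hecke algebras it was studied as a complex of bimodules by Linckelmann and Schroll~\cite{LS} and by Cabanes~\cite{Cab}. These are the closest precedents for Theorem~\ref{T:bimodules}, and the idea of comparing induced modules with the Coxeter complex comes from this literature.
\item The values of $\cY_J$ on the trivial module were studied by Solomon~\cite{Sol68} for $q=1$, by Norton~\cite{Nor} for $q=0$, and by Mathas~\cite{Mat} for general $q$. In the affine case they are the generalized Steinberg modules; see~\cite{Rod}.
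\item A basis adapted to a family of subspaces is the standard way of exhibiting a distributive lattice in the theory of Koszul algebras. In type A, Definition~\ref{D:bimodules} is parallel to the definition of the ribbon Schur functors of a Koszul algebra~\cite{Van}. Almousa and Lu use ribbon complexes of projective $0$-Hecke modules to lift the external product~\cite{AL}.
\end{enumerate}
\end{rems}

\section{Deformations of the tensor product}\label{S:deform}

We now consider the Hecke algebras $H_q$. Let $\one$ denote the module of rank one on which every $T_s$ acts by $q$. We use the same symbol for its restrictions to parabolic subalgebras.

\subsection{The group algebra}

Solomon's descent representations $D_J$ are the complex representations of $W$ determined up to isomorphism by
\begin{equation}\label{E:DJ}
\Ind_{W_{S\setminus J}}^W\one\cong\bigoplus_{I\subseteq J}D_I\,.
\end{equation}
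For a representation $V$, the functor $V\otimes(-)$ is given by the bimodule $V\otimes\C W$. The group acts diagonally on the left, and through the second factor on the right.

\begin{prop}\label{P:one}
For $H=\C W$, we have $\cY_J\cong D_J\otimes\C W$.
\end{prop}
\begin{proof}
The map $u\otimes v\mapsto u\otimes uv$ identifies $B$ with the bimodule attached to the left regular representation. It sends $us\otimes v-u\otimes sv$ to $u(s-1)\otimes usv$, so it identifies $K_s$ with $\C W(s-1)\otimes\C W$. Therefore $\cY_J\cong V_J\otimes\C W$ for a subquotient $V_J$ of the regular representation. We have $V_J=\cY_J(\one)$, and these modules satisfy~\eqref{E:DJ} by Theorem~\ref{T:bimodules}(b).
\end{proof}

\subsection{The $0$-Hecke algebra}

Let $H=H_0$, over a field $k$. The element $e=\sum_wT_w$ satisfies $T_se=eT_s=0$. It is therefore a central idempotent, and $He\cong\one$. Thus $\one$ is projective and occurs exactly once as a composition factor of $H$.

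Put $\Pi_J=\cY_J(\one)$. By Theorem~\ref{T:bimodules}, these modules are projective and non-zero, and
\[\cX_J(\one)\cong\bigoplus_{I\subseteq J}\Pi_I\,.\]
For $J=S$ this decomposes the regular module into $2^{\#S}$ summands. Norton proved that $H$ has exactly $2^{\#S}$ simple modules, all of dimension one~\cite{Nor}. Hence the $\Pi_J$ are the indecomposable projective modules, without repetition.

We identify the Grothendieck group of projective modules with $\Sol(W)$ by $[\Pi_J]=Y_J$, so that $[\cX_J(\one)]=X_J$. In type A this is the characteristic map of Krob and Thibon~\cite{KT}.

\begin{thm}\label{T:zero}
For every finitely generated projective $H_0$-module $P$,
\[[\cY_I(P)]=[P]\cdot Y_I\,.\]
In particular, the coefficient of $Y_K$ in $Y_J\cdot Y_I$ is the multiplicity of $\Pi_K$ as a direct summand of $\cY_I(\Pi_J)$.
\end{thm}
\begin{proof}
By Theorem~\ref{T:bimodules}(b) and linearity, it is enough to prove that $[\cX_I(\cX_J(\one))]=X_J\cdot X_I$. Put $L=S\setminus I$ and $M=S\setminus J$. The module $\cX_J(\one)$ has basis $\{T_x\otimes1\}_{x\in W^M}$.

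Let $d$ be the shortest element of a double coset $W_LdW_M$, and let $N=L\cap dMd^{-1}$. The elements of $W^M$ in this double coset are the products $ud$ with $u\in W_L\cap W^N$, and $\ell(ud)=\ell(u)+\ell(d)$~\cite[Section 2.1]{GP}. For $s\in N$ we have $T_sT_d=T_dT_t$ with $t\in M$, so $T_s$ annihilates $T_d\otimes1$. We obtain a map of $H_L$-modules
\[H_L\otimes_{H_N}\one\to\cX_J(\one)\,,\qquad T_u\otimes1\mapsto T_{ud}\otimes1\,.\]
The sum of these maps over $d$ is bijective, since it matches bases. Inducing from $H_L$ to $H$ gives
\[\cX_I(\cX_J(\one))\cong\bigoplus_d\cX_{S\setminus(L\cap dMd^{-1})}(\one)\,,\]
and the result follows from~\eqref{E:solomon}.
\end{proof}

In type A, $Y_J$ corresponds to a non-commutative ribbon function $R_J$, and the internal product $\ast$ is opposite to the product of permutations. The theorem then says that $\cY_I(\Pi_J)$ has characteristic $R_I\ast R_J$.

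One may ask whether $\cY_I(M)$ is the product of $\Pi_I$ and $M$ for some tensor product on the category of modules. Since $X_S\cdot X_S=\#W\cdot X_S$, the next result rules this out.

\begin{prop}\label{P:notensor}
Suppose that the category of finite-dimensional $H_0$-modules has a monoidal structure $\boxtimes$, exact in each variable and with unit $\one$, such that $H_0\boxtimes H_0$ is free of rank $\#W$. Then $W$ is abelian.
\end{prop}
\begin{proof}
The Grothendieck group of all modules is then a ring, with non-negative structure constants on the basis of simple modules $C$. Let $\rho=\sum\beta_CC$ be the class of $H_0$. We have $\beta_C\geq1$, $\beta_\one=1$, $\sum\beta_C=\#W$ and $\rho^2=\#W\cdot\rho$.

We claim that a real vector $x$ with $\rho x=\#W\cdot x$ is a multiple of $\rho$. Let $a$ be the largest number such that $y=x-a\rho$ has non-negative coordinates. Some coordinate of $y$ is zero, while $\#W\cdot y=\rho y\geq y_\one\rho$ coordinatewise. Hence $y_\one=0$, which means that $a=x_\one$ and $x\geq x_\one\rho$. The same argument for $-x$ gives the opposite inequality.

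It follows that $\rho z=\delta(z)\rho$ for every $z$, where $\delta$ is a morphism of rings. Its values are integers because $\beta_\one=1$. Also $\delta(C)\geq1$, because $\rho C$ contains $C$. Since
\[\sum\beta_C\,\delta(C)=\delta(\rho)=\#W=\sum\beta_C\,,\]
all $\delta(C)$ equal $1$. Thus $\delta$ is the length, and a product of two simple modules is simple.

The equation $\rho C=\rho$ now shows that right multiplication by $C$ is surjective on the finite set of simple modules. It is therefore a permutation, and it preserves the numbers $\beta$. As it sends $\one$ to $C$, we get $\beta_C=1$. Hence $\#W=2^{\#S}$, and each descent class has one element. If $s,t\in S$ did not commute, then $s$ and $ts$ would have the same descent set.
\end{proof}

\begin{rem}\label{R:relations}
Solomon's relations fail on modules that are not projective. In $\mathcal S_3$ we have $X_{\{1\}}\cdot X_{\{2\}}=X_{\{2\}}+X_{\{1,2\}}$. For a simple module $C$, the module $\cX_{\{2\}}(\cX_{\{1\}}(C))$ depends only on the eigenvalue of $T_2$. The composition factors of $\cX_{\{2\}}(C)\oplus\cX_{\{1,2\}}(C)$ change with the eigenvalue of $T_1$.
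\end{rem}

\subsection{The representations that can be deformed}

Let $\bH$ be the Hecke algebra over the polynomial ring $\C[q]$. We consider bimodules on which the two actions of $\C[q]$ agree.

\begin{defi}\label{D:deform}
A finite-dimensional complex representation $V$ of $W$ is {\em deformable} if there is an $\bH$-bimodule, finitely generated and projective on each side, whose specialization at $q=1$ is $V\otimes\C W$.
\end{defi}

The two projectivity conditions say that the associated functor, like $V\otimes(-)$, is exact and preserves projective modules. We can now prove the main result of this section.

\begin{thm}\label{T:deform}
A representation of a finite Coxeter group is deformable if and only if it is a direct sum of descent representations. In that case the deformation may be defined over $\Z[q]$.
\end{thm}
\begin{proof}
By Theorem~\ref{T:bimodules}(a),(d) and Proposition~\ref{P:one}, the bimodule $\cY_J$ is defined over $\Z[q]$ and deforms $D_J$.

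Conversely, let $\cV$ be a bimodule that deforms $V$, and put $M=\cV\otimes_\bH\one$. Since $\cV$ is projective on the right, $M$ is free of finite rank over $\C[q]$. Its specialization at $q=1$ is $V$.

Let $\mathcal O$ be the localization of $\C[q]$ at $q=0$. The polynomial $\sum_wq^{\ell(w)}$ is a unit of $\mathcal O$. Dividing $\sum_wT_w$ by it gives an idempotent that generates $\one$, so $\one$ is projective over $\mathcal O\otimes\bH$. Since $\cV$ is projective on the left, $\mathcal O\otimes M$ is projective too. Therefore
\[M/qM\cong\bigoplus_J\Pi_J^{\oplus m_J}\]
for some integers $m_J\geq0$.

Consider the $\bH$-module $N=\bigoplus_J\cY_J(\one)^{\oplus m_J}$. The modules $\mathcal O\otimes M$ and $\mathcal O\otimes N$ are projective and are isomorphic modulo $q$. An isomorphism modulo $q$ lifts by projectivity, and the lift is invertible by Nakayama's lemma. Hence each $T_w$ has the same trace in $\C[q]$ on $M$ and on $N$. Setting $q=1$, we find that $V$ has the character of $\bigoplus_JD_J^{\oplus m_J}$.
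\end{proof}

For $W=\Sn$, subsets of $S$ correspond to compositions $\alpha$ of $n$. The Frobenius characteristic of $D_J$ is the ribbon Schur function $r_\alpha$.

\begin{coro}\label{C:hooks}
An irreducible representation of $\Sn$ is deformable if and only if its shape is a hook.
\end{coro}
\begin{proof}
Hooks are ribbons. Conversely, suppose that $s_\lambda=r_\alpha$ and that $\alpha$ has $p$ parts. The difference $r_\alpha-h_\alpha$ is a combination of functions $h_\beta$ with fewer than $p$ parts. So $r_\alpha$ contains the Schur function obtained by sorting $\alpha$, and $\lambda$ has $p$ rows. The same argument for the conjugate ribbon shows that $\lambda$ has $n+1-p$ columns. Thus $\lambda$ is a hook.
\end{proof}

\subsection{Roots of unity}

Let $W=\Sn$ and let $\xi\in\C$ be a primitive $e$-th root of unity, $e\geq2$. A projective $H_\xi$-module lifts uniquely to $\C[[q-\xi]]$. Over the field of fractions the lift is a sum of Specht modules, so it has a Frobenius characteristic. By Ariki's theorem~\cite{Ari}, the characteristics $G_e(\mu)$ of the indecomposable projective modules form the canonical basis of Lascoux, Leclerc and Thibon~\cite{LLT}, with its quantum parameter set to $1$.

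\begin{coro}\label{C:roots}
For every composition $\alpha$ of $n$ and every $e$-regular partition $\mu$ of $n$, the Kronecker product $r_\alpha\ast G_e(\mu)$ is a non-negative integer combination of the functions $G_e(\nu)$.
\end{coro}
\begin{proof}
Let $J$ correspond to $\alpha$, and let $P$ be the lift of a projective module. By Theorem~\ref{T:bimodules}, $\cY_J(P)$ is projective, so it is the lift of a projective $H_\xi$-module. Over the field of fractions, induction and restriction obey the same rules as for symmetric groups~\cite[Section 9.1]{GP}. Hence $\cX_J$ acts on characteristics as Kronecker multiplication by $h_\alpha$. By Theorem~\ref{T:bimodules}(b),(d), $\cY_J$ acts as Kronecker multiplication by $r_\alpha$.
\end{proof}

\begin{rem}
The ribbon cannot be replaced by an arbitrary Schur function. For $e=n$, the functions $G_e(\nu)$ are the Schur functions that are not hooks and the sums of two consecutive hooks. Let $\lambda$ be a rectangle with at least two rows and two columns. Then $s_\lambda\ast s_\lambda$ contains $s_{(n)}$ but not $s_{(n-1,1)}$, so it is not a non-negative combination of these functions.
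\end{rem}

\section{Characters and canonical bases}\label{S:characters}

\subsection{The action on characters}

Let $H$ be of Hecke type over $R$, with $k$ a field. The {\em character} $\ch(M)$ of a finite-dimensional $H$-module is its class in the Grothendieck group of finite-dimensional $R$-modules. This group is a left $\Z W$-module: $w$ sends a module to the same space with $r$ acting as ${}^{w^{-1}}r$. For affine, graded and quiver Hecke algebras, $\ch(M)$ is the formal sum of the weights of $M$, and $W$ acts on weights in the usual way.

\begin{prop}\label{P:characters}
For every finite-dimensional $H$-module $M$,
\[\ch\bigl(\cY_J(M)\bigr)=Y_J\cdot\ch(M)\,.\]
\end{prop}
\begin{proof}
The module $\cX_J(M)$ is the direct sum of the spaces $\tau_x\otimes M$ with $\Des(x)\subseteq J$. By Lemma~\ref{L:basic}, the partial sums over $\ell(x)\leq d$ are $R$-submodules. In the associated graded module, $r$ acts on $\tau_x\otimes M$ as ${}^{x^{-1}}r$ acts on $M$. Hence $\ch(\cX_J(M))=X_J\cdot\ch(M)$. Now apply Theorem~\ref{T:bimodules}(b) and M\"obius inversion.
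\end{proof}

The formula for $\cX_J$ used in this proof is the familiar one for the weights of an induced module. What Theorem~\ref{T:bimodules} adds is that its alternating sums are characters of actual modules.

\subsection{Dual canonical bases}

Let $\mathfrak n$ be the positive part of a symmetric Kac--Moody algebra, with Chevalley generators $E_i$. A linear form $b$ on the component of degree $n$ of the enveloping algebra $U(\mathfrak n)$ may be identified with the combination of words
\[\sum b(E_{i_1}\cdots E_{i_n})\;i_1\ldots i_n\,.\]
Let $\mathbf B_n$ be the set of elements of degree $n$ in the dual canonical basis, with quantum parameter $1$, written in this way. The group $\Sn$ acts on words on the left: $w$ moves the letter in position $j$ to position $w(j)$.

\begin{thm}\label{T:canonical}
For every $b\in\mathbf B_n$ and every descent class $Y_J$ of $\Sn$, the element $Y_J\cdot b$ is a non-negative integer combination of elements of $\mathbf B_n$.
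\end{thm}
\begin{proof}
Let $H$ be the quiver Hecke algebra over $\C$ attached to the weight of $b$. Varagnolo and Vasserot~\cite{VV} and Rouquier~\cite{Rou} proved that the elements of $\mathbf B_n$ of this weight are the characters of the graded simple $H$-modules. Let $b=\ch(L)$. The subbimodules $K_s$ are homogeneous, so $\cY_J(L)$ is a finite-dimensional graded module. By Proposition~\ref{P:characters}, $Y_J\cdot b$ is the sum of the characters of its composition factors.
\end{proof}

For instance, in type $A_2$ the basis elements of weight $2\alpha_1+\alpha_2$ are $b_1=2\cdot112+121$ and $b_2=121+2\cdot211$, and $Y_{\{1\}}\cdot b_1=b_1+b_2$.

The element $X_J$ acts by cutting a word into pieces and shuffling them. Its positivity thus follows from the known positivity of the product and the coproduct. The element $Y_S$ reverses words, and it is known to permute $\mathbf B_n$. Theorem~\ref{T:canonical} contains both of these cases.

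\subsection{A characterization of the descent algebra}

Let $W$ be any finite Coxeter group. Let $\mathfrak h$ be its complexified reflection representation, with simple roots $\alpha_s$ of unit length. The graded Hecke algebra $\mathbb H$ is generated by $\C W$ and the symmetric algebra $R$ of $\mathfrak h$, with relations
\[s\,f-{}^sf\,s=\frac{f-{}^sf}{\alpha_s}\qquad(s\in S,\ f\in R)\,.\]
The characters of its modules are formal sums of points of $\mathfrak h^*$. There is a one-dimensional module on which every $s$ acts by $1$. Its weight $\lambda_0$ satisfies $\lambda_0(\alpha_s)=1$ for all $s$, so the points $w\lambda_0$ are distinct.

The next lemma is a standard use of intertwiners, as in~\cite{Rod}. We include the proof.

\begin{lemm}\label{L:intertwiner}
In the character of a finite-dimensional $\mathbb H$-module, the multiplicity of $w\lambda_0$ depends only on $\Des(w)$.
\end{lemm}
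\begin{proof}
The element $\phi_s=s\alpha_s-1$ satisfies $\phi_sf={}^sf\,\phi_s$ and $\phi_s^2=1-\alpha_s^2$. Hence the weights $\lambda$ and $s\lambda$ have the same multiplicity if $\lambda(\alpha_s)\neq\pm1$. Now $(w\lambda_0)(\alpha_s)$ is the sum of the coefficients of the root $w^{-1}\alpha_s$ on the simple roots. By the triangle inequality, its absolute value exceeds $1$ unless that root is simple up to sign. In the exceptional case $sw=wt$ for some $t\in S$, and then $\Des(sw)\neq\Des(w)$. So $w\lambda_0$ and $sw\lambda_0$ have the same multiplicity whenever $\Des(sw)=\Des(w)$.

If $\Des(w)=J$, then $w$ has a reduced word that ends in a reduced word for the longest element of $W_J$. Removing the other letters one at a time from the left does not change the descent set. This connects all elements of the class.
\end{proof}

\begin{thm}\label{T:converse}
Let $z\in\Z W$.
\begin{enumerate}
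\item[(a)] $z$ preserves the group generated by the characters of finite-dimensional $\mathbb H$-modules if and only if $z\in\Sol(W)$.
\item[(b)] $z$ sends every such character to a character if and only if $z$ is a non-negative integer combination of the descent classes $Y_J$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are sufficient by Proposition~\ref{P:characters}. For necessity, apply $z$ to the character $\lambda_0$. By Lemma~\ref{L:intertwiner}, the coefficients of $z$ are constant on descent classes. In case (b) they are dimensions of weight spaces, hence non-negative.
\end{proof}

The proof of this theorem does not use~\eqref{E:solomon}. Since the stabilizer in (a) is a ring, it also explains why descent classes span an algebra.

\section{Peaks}\label{S:peaks}

A peak of $w\in\Sn$ is a position $i<n$ such that $w(i-1)<w(i)>w(i+1)$, where $w(0)=0$. It is interior if $i>1$. Following~\cite{ABN}, let $P_F$ be the sum of the permutations with peak set $F$, and $\Pint_F$ the sum of those with interior peak set $F$. Over the rationals, the former elements span the peak algebra and the latter span the peak ideal.

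Both kinds of elements are sums of descent classes. Thus each is realized by a direct sum of descent bimodules, and Theorems~\ref{T:zero} and~\ref{T:canonical} apply to them.

\subsection{The descents-to-peaks transform}\label{S:theta}

The transform of~\cite[Section 7.4]{ABN} is the map $\Theta(x)=2\Pint_\emptyset\cdot x$. Its image spans the peak ideal, which is therefore a right ideal of the descent algebra, as first shown by Schocker~\cite{Sch}. The relation of $\Theta$ to Hecke--Clifford algebras goes back to~\cite{BHT}; see also~\cite{Li}. We show that the linearity of $\Theta$ over the descent algebra comes from an isomorphism of functors.

Let $H$ be the $0$-Hecke algebra of $\Sn$ over $\C$. Let $Cl$ be the Clifford algebra on anticommuting generators $c_1,\ldots,c_n$ of square $-1$. The Hecke--Clifford algebra $\cC$ is generated by $H$ and $Cl$, where $T_i$ commutes with $c_j$ for $j\neq i,i+1$ and
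\[T_i\,c_{i+1}=c_i\,T_i\,,\qquad(T_i+1)\,c_i=c_{i+1}\,(T_i+1)\,.\]
Multiplication gives a linear isomorphism $Cl\otimes H\cong\cC$~\cite{BHT}; the conventions in the literature may differ from ours by reversing the indices. The algebra $\cC$ is of Hecke type over $Cl$. Let $\Ind$ and $\Res$ denote induction and restriction between $H$ and $\cC$.

\begin{prop}\label{P:theta}
The functors $\Ind$ and $\Res$ commute with the functors $\cY_J$ of the two algebras. If $P$ is a finitely generated projective $H$-module, so is $\Res\,\Ind\,P$, and
\[[\Res\,\Ind\,P]=\Theta([P])\,.\]
\end{prop}
\begin{proof}
For a $\cC$-module $N$, the natural map $H\otimes_{H_I}N\to\cC\otimes_{\cC_I}N$ is bijective by Lemma~\ref{L:basic}(c). By~\eqref{E:onmodules}, $\Res$ commutes with $\cY_J$.

For an $H$-module $M$, the map $\cC_I\otimes_{H_I}M\to\Ind\,M$ is bijective, as both sides equal $Cl\otimes M$. Hence
\[\Ind(H\otimes_{H_I}M)=\cC\otimes_{H_I}M\cong\cC\otimes_{\cC_I}\Ind\,M\,,\]
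compatibly with the projections as $I$ grows. Since $\Ind$ is exact, it commutes with $\cY_J$ by~\eqref{E:onmodules}.

In particular, $\Res\,\Ind\,\Pi_J\cong\cY_J(\Res\,\Ind\,\one)$. By Theorem~\ref{T:zero}, it remains to treat $P=\one$. The module $\Ind\,\one$ has a basis of increasing monomials in the $c_j$. The generator $T_i$ acts on the part of a monomial that involves $c_i$ and $c_{i+1}$, by
\[1\mapsto0\,,\qquad c_{i+1}\mapsto0\,,\qquad c_i\mapsto c_{i+1}-c_i\,,\qquad c_ic_{i+1}\mapsto-c_ic_{i+1}-1\,.\]
Filter by degree. The quotient of degree $m$ has dimension $\binom nm$ and is generated by $c_1\cdots c_m$. On this vector $T_i$ acts by $-1$ for $i<m$ and by $0$ for $i>m$. The quotient is therefore induced from the corresponding one-dimensional module for $\mathcal S_m\times\mathcal S_{n-m}$.

Write $[m]=\{1,\ldots,m\}$. The module for $\mathcal S_m$ on which all generators act by $-1$ is $\Pi_{[m-1]}$, which is spanned by the longest basis element of the $0$-Hecke algebra. So the quotient of degree $m$ is projective. For $0<m<n$ its class is
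\[\sum_{I\subseteq[m-1]}(-1)^{m-1-\#I}X_{I\cup\{m\}}=Y_{[m-1]}+Y_{[m]}\,.\]
For $m=0$ and $m=n$ the classes are $Y_\emptyset$ and $Y_{[n-1]}$. The total is $2\sum_{m=0}^{n-1}Y_{[m]}$. This equals $2\Pint_\emptyset$, because a permutation has no interior peak exactly when its descents form an initial segment.
\end{proof}

\subsection{The peak algebra and characters of type B}

Let $W=\Bn$ be the group of signed permutations, with simple reflections indexed by $0,\ldots,n-1$. Let $\varphi:\Z\Bn\to\Z\Sn$ be the map that forgets signs. Consider the finite-dimensional modules over the graded Hecke algebra of $\Bn$ whose weights lie in the orbit of $\lambda_0$. The character of such a module is $z\cdot\lambda_0$ for a unique $z\in\Z\Bn$. We call $\varphi(z)$ its {\em unsigned character}.

\begin{coro}\label{C:unsigned}
The rational span of the unsigned characters is the peak algebra. The functor $\cY_J$ multiplies unsigned characters on the left by
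\[\sum_{F\subseteq J\vartriangle(J+1)}2^{\#F}\,P_F\,,\]
where $F$ runs over peak sets and $\vartriangle$ denotes symmetric difference.
\end{coro}
\begin{proof}
By Lemma~\ref{L:intertwiner} and Proposition~\ref{P:characters}, the elements $z$ that occur are the non-negative integer combinations of the descent classes of $\Bn$, and $\cY_J$ replaces $z$ by $Y_J\cdot z$. By~\cite[Proposition 3.2 and Theorem 4.2]{ABN}, $\varphi(Y_J)$ is the displayed sum, and these sums span the peak algebra.
\end{proof}

\end{document}
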